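# The optimal competitive ratio of non-preemptive buffer sharing

Claude

*Autonomous unpublished manuscript*

## Abstract

A switch with $n$ output ports shares a buffer of $B$ packets. A non-preemptive (drop-tail) policy accepts or rejects each packet on arrival and may never evict it. In 2004, Kesselman and Mansour gave a $(2+\ln n)$-competitive policy and an $\Omega(\log n/\log\log n)$ lower bound for deterministic policies. We close this gap and determine the leading constant. With $m=\min\{n,B\}$, the optimal competitive ratio is
$$(1+o(1))\,\frac{\ln m}{\ln\ln m}$$
for both deterministic and randomized policies. The upper bound is attained by a memoryless rule that compares the length of the packet's queue with a threshold that decays exponentially in the total occupancy. We also show that, for large buffers, a factor $\Theta(\log n)$ of extra memory is necessary and sufficient for a constant ratio.

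## 1. Introduction

### 1.1 The problem

A switch has $n$ output ports, each with its own queue. The queues are initially empty and together may hold at most $B$ packets. Time is divided into slots, and each slot has two phases.

1. **Arrival.** Finitely many packets arrive one at a time, each labelled with a port. The policy accepts or rejects each packet immediately and irrevocably.
2. **Transmission.** Every nonempty queue sends one packet.

Inputs are finite, and the switch runs until it is empty. Let $\mathrm{ALG}$ be the number of packets the policy sends. Let $\mathrm{OPT}_b$ be the largest number that can be sent with a buffer of size $b$ when the whole input is known in advance. Unless stated otherwise, $b=B$.

A policy is *$c$-competitive* if $\mathrm{OPT}_b\le c\,\mathbb E[\mathrm{ALG}]+\beta$ on every fixed input, where $\beta$ does not depend on the input. Write $\rho_{\rm det}$ and $\rho_{\rm rand}$ for the infimum of the ratios achievable by deterministic and by randomized online policies. Clearly $\rho_{\rm rand}\le\rho_{\rm det}$. Our upper bounds hold with $\beta=0$, and our lower bounds allow any $\beta$.

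### 1.2 Previous results

Hahne, Kesselman and Mansour [8] began the competitive analysis of shared-memory switches. If stored packets may be evicted, they showed that Longest Queue Drop is 2-competitive. Antoniadis, Englert, Matsakis and Veselý [3] improved this bound to $1.6918$. Davydow and Nikolenko [7] repaired a step of that proof and obtained $1.683652$.

Few datacenter switches support eviction [2], and without it no constant ratio is possible. The widely deployed Dynamic Threshold policy of Choudhury and Hahne [6] has ratio $\Omega(\sqrt{n/\log n})$ [8]. The best known general bounds are those of Kesselman and Mansour [9]:
$$\Omega\!\left(\frac{\log n}{\log\log n}\right)\ \le\ \rho_{\rm det}\ \le\ 2+\ln n ,$$
where the lower bound is for sufficiently large buffers.

Their upper bound comes from the Harmonic policy. Addanki, Dallot, Kellerhals, Pacut and Schmid [1] simplified the policy and its proof in November 2025, and they report $2+\ln n$ as still the best known ratio. A better analysis of Harmonic cannot close the gap. It lets one queue hold only $B/(1+\ln n)$ packets, so repeated bursts to a single port force a ratio of at least $1+\ln n$.

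We know of no earlier superconstant lower bound for randomized policies.

### 1.3 New results

For $y\ge1$, let $\kappa(y)$ be the unique number $\kappa\ge1$ with $\kappa^\kappa=y$. As $y\to\infty$,
$$\kappa(y)=\frac{\ln y}{\ln\ln y}\left(1+O\!\left(\frac{\ln\ln\ln y}{\ln\ln y}\right)\right).$$

**Theorem 1.** Let $m=\min\{n,B\}$.

**(a)** For all $n,B\ge1$, we have $\rho_{\rm det}\le\kappa(m)+3$.

**(b)** As $m\to\infty$,
$$\rho_{\rm rand}\ \ge\ \frac{\ln m}{1+\ln\ln m}-2-o(1).$$
This holds even if at most $n$ packets arrive per slot and the policy sees all of a slot's arrivals before deciding.

Consequently, $\rho_{\rm det}$ and $\rho_{\rm rand}$ are both $(1+o(1))\ln m/\ln\ln m$.

The second theorem sharpens the additive terms for large buffers. It also allows the online policy $s$ times as much memory as the optimum.

**Theorem 2.** Fix integers $n\ge2$ and $s\ge1$. Let $B=sb$ and $\ell=(\ln n)/s$. Then
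$$\frac{\ell}{1+\ln(\ell+2)}\ \le\ \liminf_{b\to\infty}\rho_{\rm rand}\ \le\ \limsup_{b\to\infty}\rho_{\rm det}\ \le\ \kappa(n^{1/s})+\frac1s .$$
Moreover, $\rho_{\rm det}\le1+(2+2\ln n)/s$ for every $b\ge1$.

Thus, for large buffers, the optimal ratio stays bounded as $n$ grows if and only if $s=\Omega(\log n)$.

For $s=1$, the large-buffer bound is $1+\kappa(n)$. This is below $2+\ln n$ for every $n\ge2$, because $\kappa-1<\kappa\ln\kappa$ for $\kappa>1$.

| Ports $n$ | 27 | 256 | 3125 |
|---|---|---|---|
| Previous bound $2+\ln n$ | 5.30 | 7.55 | 10.05 |
| New large-buffer bound $1+\kappa(n)$ | 4 | 5 | 6 |

### 1.4 Method and credit

The upper-bound analysis resembles Davydow and Nikolenko's improvement for Longest Queue Drop [7, Section 5]. The scheme of [3] pays for the optimum's extra packets with the online policy's transmissions, partly from the same queue and partly from a common pool. Davydow and Nikolenko observed that bounding each extra packet by its own worst case loses too much. They price a queue's whole run of extra packets against a single envelope. A supporting line of the exponential then gives a closed form of the shape $\alpha(1+\ln(C/\alpha))$.

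In the non-preemptive problem, pricing whole runs changes the order of growth. The analysis of Harmonic in [1] credits every extra packet with the same amount, $B/(1+\ln n)$. Our policy enforces an envelope on its queue lengths, with a scale $a\approx B/\ln n$. Suppose it rejects a packet at a queue of length $q$. An extra packet sent from that queue $d$ slots later can then be credited with $a(1+\ln(d/q))$ transmissions, up to a cap of about $a\ln\ln n$. The early packets of a run fall short of the cap, but their total shortfall is small enough to charge to the $q$ packets already in that queue.

Exponential admission rules go back to Awerbuch, Azar and Plotkin [4], and thresholds that depend on total occupancy go back to [6]. The lower bound uses a potential function and the standard device of letting an oblivious adversary react to expected occupancies (compare [5]). The proofs below do not depend on any outside result.

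We write $z^+=\max\{z,0\}$ and $\ln^+z=(\ln z)^+$.

## 2. The Exponential Threshold policy

The policy has two real parameters, $a>0$ and $g\ge1$. Define the nonincreasing function
$$T(X)=\begin{cases}\infty,&X\le ag,\\ a\,e^{\,g-X/a},&X>ag.\end{cases}$$

> **Exponential Threshold.** Suppose a packet arrives when its queue holds $q$ packets and the whole buffer holds $X$ packets. Accept it if and only if $q\le T(X)$ and $X<B$.

We will take $g\approx\ln\ln m$ and $a\approx B/\ln m$.

Call a rejection a *threshold rejection* if $q>T(X)$, and an *overflow rejection* otherwise. At an overflow rejection, $X=B$. At a threshold rejection,
$$q\ge1,\qquad X>ag,\qquad X>a\bigl(g+\ln(a/q)\bigr).\tag{1}$$

Let $q_i$ be the current length of queue $i$, and put $r_i=(q_i-1)^+$. Let $A[u,t]$ be the number of packets the policy sends in slots $u,\dots,t$.

### 2.1 The envelope

**Lemma 3.** At every moment, every set $S$ of $k\ge1$ queues satisfies
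$$\sum_{i\in S}r_i\le a(g+\ln k).$$

*Proof.* The right side is positive and increasing in $k$, so we may assume $r_i>0$ for all $i\in S$. Number these queues $1,\dots,k$ in order of their most recent acceptance, earliest first. Put $y_j=r_1+\dots+r_j$.

Let $q$ and $X$ be the values seen by the packet most recently accepted into queue $j$. None of the queues $1,\dots,j$ has grown since that acceptance. Hence $q\ge q_j-1=r_j$, and each queue $i<j$ held at least $q_i$ packets at that time. So $X\ge y_j$. Since the packet was accepted,
$$r_j\le q\le T(X)\le T(y_j).\tag{2}$$

Put $E_j=\exp(y_j/a-g)$. We show $E_j\le j$ by induction on $j$. If $E_j\le1$, there is nothing to prove. Otherwise $y_j>ag$, and (2) gives $r_j\le a/E_j$.

For $j=1$ this case cannot occur, since it would give $y_1=r_1<a\le ag$. For $j>1$, the supporting line $e^{-z}\ge1-z$ gives
$$E_{j-1}=E_j\,e^{-r_j/a}\ \ge\ E_j-E_j\,r_j/a\ \ge\ E_j-1,$$
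so $E_j\le j$. The inequality $E_k\le k$ is the claim. ∎

The envelope limits how much of the buffer can sit high in the queues. A rejection therefore guarantees a certain number of transmissions over every later time span.

**Lemma 4.** Suppose a threshold rejection occurs in slot $u$ at a queue of length $q$. Then for every integer $d\ge1$,
$$A[u,u+d]\ \ge\ a\,\min\{g,\ 1+\ln(d/q)\}.$$

*Proof.* Consider the state at the rejection. Nothing is ever evicted, so queue $i$ sends at least $\min\{q_i,d+1\}$ packets in slots $u,\dots,u+d$. Therefore
$$A[u,u+d]\ \ge\ X-\sum_i(r_i-d)^+.$$

Let $k$ be the number of queues with $r_i>d$. If $k=0$, the right side is $X>ag$.

If $k\ge1$, apply Lemma 3 and then $\ln z\le z-1$ with $z=kd/a$:
$$\sum_i(r_i-d)^+\ \le\ a(g+\ln k)-kd\ \le\ a\bigl(g-1+\ln(a/d)\bigr).$$
Subtracting this from the last inequality of (1) gives $A[u,u+d]\ge a(1+\ln(d/q))$. ∎

### 2.2 Extra transmissions

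Fix an input and an optimal schedule with buffer $b$. Call a pair $e=(i,t)$ *extra* if the optimum sends from port $i$ in slot $t$ and the policy does not. Write $t(e)=t$, and let $\mathcal E$ be the set of extra pairs. Then
$$\mathrm{OPT}_b\le\mathrm{ALG}+|\mathcal E|.\tag{3}$$

The *cause* of $e=(i,t)$ is the last packet for port $i$ that the policy rejected in slots up to and including $t$. Let $u(e)$ be the slot in which the cause arrived.

**Lemma 5.** Every extra pair has a cause, and
$$\sum_{e\in\mathcal E}A[u(e),t(e)]\ \le\ b\cdot\mathrm{ALG}.$$

*Proof.* Run the policy and the optimum side by side, packet by packet. Let $o_i$ be the length of the optimum's queue $i$, and let $z_i=(o_i-q_i)^+$. Initially $z_i=0$.

An arrival can increase $z_i$ only if the policy rejects a packet for port $i$. The transmission phase of slot $t$ decreases $z_i$ by exactly one if $(i,t)$ is extra, and otherwise leaves it unchanged. In particular, every extra pair has a cause.

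Fix a slot $v$ and a port $i$. Consider the extra pairs $e$ at port $i$ with $u(e)\le v\le t(e)$. If there are any, let $t^*$ be the largest $t(e)$ among them. By the definition of a cause, the policy rejects no packet for port $i$ in slots $v+1,\dots,t^*$.

So from the end of the arrival phase of slot $v$ to the end of slot $t^*$, the value $z_i$ never increases. It falls by one for each pair under consideration. The number of these pairs is therefore at most the value of $z_i\le o_i$ at the end of the arrival phase of slot $v$.

Summing over ports, each slot $v$ lies in at most $\sum_io_i\le b$ of the intervals $[u(e),t(e)]$. Each transmission of the policy is thus counted at most $b$ times in the sum. ∎

### 2.3 Paying for a whole run

**Proposition 6.** Put $K=e^{g-1}$. Suppose that

1. the policy sends at least $ag$ packets in every slot containing an overflow rejection, and
2. every threshold rejection occurs at a queue of length at least $q_0>0$.

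Then
$$\mathrm{OPT}_b\ \le\ \left(\frac b{ag}+\frac Kg+\frac{g-1}{g\,q_0}\right)\mathrm{ALG}.$$

*Proof.* Define the *shortfall* of an extra pair by
$$\sigma(e)=\left(1-\frac{A[u(e),t(e)]}{ag}\right)^{\!+}.$$
Every extra pair satisfies $1\le A[u(e),t(e)]/(ag)+\sigma(e)$. Summing and using Lemma 5,
$$|\mathcal E|\ \le\ \frac b{ag}\,\mathrm{ALG}+\sum_{e\in\mathcal E}\sigma(e).\tag{4}$$

Group the extra pairs by their cause, and call each nonempty group a *run*. If the cause of a run is an overflow rejection, all its shortfalls are zero by the first hypothesis.

Now consider a run whose cause is a threshold rejection at port $i$, in slot $u$, at queue length $q$. The policy sends from port $i$ in each of the slots $u,\dots,u+q-1$. Assign these $q$ transmissions to the run. The members of the run have the form $(i,u+d)$ for distinct integers $d\ge q$.

Since $g=1+\ln K$, Lemma 4 gives
$$\sigma(i,u+d)\le\frac1g\,\ln^+\frac{Kq}{d}.$$
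This bound is nonincreasing in $d$. The total shortfall of the run is therefore at most
$$\frac1g\left(\ln K+\int_q^{Kq}\ln\frac{Kq}{y}\,dy\right)
=\frac{(g-1)+q(K-g)}{g}
\ \le\ q\left(\frac Kg-1+\frac{g-1}{g\,q_0}\right).\tag{5}$$
The last bracket is nonnegative, because $K=e^{g-1}\ge g\ge1$.

No transmission is assigned to two runs. Indeed, the run above has a member $(i,t)$ with $t\ge u+q$. By the definition of a cause, every later rejection at port $i$ occurs after slot $t$. So the transmissions assigned to later runs at this port all come after those assigned to this run.

Hence the values $q$, summed over all runs caused by threshold rejections, total at most $\mathrm{ALG}$. By (5),
$$\sum_{e\in\mathcal E}\sigma(e)\le\left(\frac Kg-1+\frac{g-1}{g\,q_0}\right)\mathrm{ALG}.$$
Combining this with (3) and (4) proves the proposition. ∎

### 2.4 The upper bounds in Theorems 1 and 2

Let $B=sb$ and $m=\min\{n,B\}$.

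**Arbitrary buffers.** Choose
$$K=\kappa(m^{1/s}),\qquad g=1+\ln K,\qquad a=\frac{B}{2g+\ln m}.$$
Then $K\ln K=(\ln m)/s$.

At an overflow rejection, let $k$ be the number of nonempty queues, so that $1\le k\le m$. Lemma 3 gives
$$B=k+\sum_ir_i\ \le\ k+a(g+\ln m)=k+B-ag.$$
Thus $k\ge ag$, and all $k$ queues send in that slot. This is the first hypothesis of Proposition 6. The second holds with $q_0=1$, by (1).

Our choice of parameters gives
$$\frac b{ag}+\frac Kg=\frac2s+\frac{K\ln K+K}{1+\ln K}=\frac2s+K.$$
Therefore
$$\rho_{\rm det}\le K+\frac2s+\frac{\ln K}{1+\ln K}.\tag{6}$$

For $s=1$, the right side is less than $\kappa(m)+3$. This proves Theorem 1(a).

For general $s$, both $K-1$ and $\ln K$ are at most $K\ln K\le(\ln n)/s$. So (6) also gives $\rho_{\rm det}\le1+(2+2\ln n)/s$, the last claim of Theorem 2.

**Large buffers.** Fix $n$ and $s$. For $B\ge n+2$, choose
$$K=\kappa(n^{1/s}),\qquad g=1+\ln K,\qquad a=\frac{B-n-1}{g+\ln n}.$$
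By Lemma 3, the occupancy never exceeds $n+a(g+\ln n)=B-1$. There are therefore no overflow rejections.

Every threshold rejection has
$$q>T(B)=\frac an\,e^{-(n+1)/a}=:q_0,$$
and $q_0\to\infty$ as $b\to\infty$. The bound of Proposition 6 therefore tends to
$$\frac{g+\ln n}{sg}+\frac Kg=\frac1s+K.$$
This proves the remaining upper bound of Theorem 2. ∎

## 3. The lower bound

**Proposition 7.** Let $R\ge2$, $D\ge1$ and $\tau\ge1$ be integers with $k:=R^{D-1}\le\min\{n,b\}$. Suppose a randomized policy with buffer $B$ is $c$-competitive against $\mathrm{OPT}_b$. Then
$$c\ \ge\ \frac{b-k}{B/D+b/(R-1)+4k\tau}.$$
This holds even if at most $\lceil b/\tau\rceil$ packets arrive per slot and the policy sees all of a slot's arrivals before deciding.

*Proof.* Put $\delta=B/D$. For $1\le j\le D$, let
$$k_j=R^{j-1},\qquad S_j=\{1,\dots,k_j\},\qquad w_j=\lfloor b/k_j\rfloor\ge1.$$
Only ports in $S_D$ will receive packets.

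At any moment, let $x_i$ be the *expected* number of packets the policy stores for ports in $S_i$. Put $x=x_D$, so that $x_i\le x\le B$. These expectations are determined by the policy and the input so far. The construction below consults only $x$, so it defines a fixed input that does not depend on the policy's random choices.

**The input.** The adversary keeps a *level* $j\in\{1,\dots,D\}$, initially 1, and works in rounds.

A round starting at level $j$ delivers $w_j$ packets to each port of $S_j$. These packets, at most $b$ in total, are spread over $\tau$ consecutive slots with at most $\lceil b/\tau\rceil$ in each. The *checkpoint* is the end of the arrival phase of the last of these slots. At the checkpoint there are two cases.

- If $x>j\delta$, the round is *short*. The level immediately becomes $j+1$, and the round ends with the current slot. This is allowed because $x\le D\delta$ forces $j<D$.
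- If $x\le j\delta$, the round is *long*. The level immediately becomes $\max\{j-1,1\}$. The round continues without arrivals for $w_j$ transmission phases, counting that of the current slot.

There are at most $D-1$ consecutive short rounds. Stop the input after $N$ long rounds. Each short round raises the level by one, and each long round lowers it by at most one. So there are at most $N+D-1$ short rounds.

**The offline gain.** Accept exactly the packets of the long rounds. They fit in a buffer of size $b$, and they are all sent by the end of their round. Since $k_jw_j\ge b-k$,
$$\mathrm{OPT}_b\ge N(b-k).\tag{7}$$

**The potential.** When the level is $j$, define the potential to be
$$\Psi_j=\sum_{i=1}^{j-1}(i\delta-x_i)^+\ +\ \sum_{i=j}^{D}(x-x_i).$$
It is nonnegative and initially zero. The *amortized gain* of an event is the expected number of packets the policy sends during it, plus the change in potential. There are four kinds of event.

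*(i) An arrival phase at level $j$ has amortized gain at most $0$.* No $x_i$ decreases, because the policy cannot evict. So the first sum does not increase. All arrivals go to $S_j$, so $x-x_i$ is unchanged for $i\ge j$.

*(ii) A transmission phase at level $j$ has amortized gain at most $k_1+\dots+k_j\le2k$.* At most $k_j$ packets are sent from $S_j$. The expected number sent from outside $S_j$ is exactly the decrease of the term $x-x_j$. The terms with $i>j$ do not increase. Each term with $i<j$ increases by at most $k_i$.

*(iii) Raising the level from $j$ to $j+1$ has amortized gain at most $0$.* Here $x>j\delta$ and $x\ge x_j$, so
$$\Psi_{j+1}-\Psi_j=(j\delta-x_j)^+-(x-x_j)\le0.$$

*(iv) Lowering the level from $j$ to $j-1$ has amortized gain at most $\delta$.* Here $x\le j\delta$, so
$$\Psi_{j-1}-\Psi_j=(x-x_{j-1})-\bigl((j-1)\delta-x_{j-1}\bigr)^+\le x-(j-1)\delta\le\delta.$$

**The online gain.** By (i)–(iii), a short round has amortized gain at most $2k\tau$. The same bound holds for the part of a long round before its checkpoint.

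Consider the rest of a long round that started at level $j\ge2$. It consists of the level change and $w_j$ transmission phases at level $j-1$. By (iv) and (ii), its amortized gain is at most
$$\delta+w_j(k_1+\dots+k_{j-1})\ \le\ \delta+\frac{w_jk_j}{R-1}\ \le\ \delta+\frac b{R-1}.$$

The same final bound holds for $j=1$. In that case nothing arrives in the rest of the round, so the policy sends at most $x\le\delta$ packets in expectation, and $\Psi_1$ does not increase.

After the last round the policy sends at most $B$ further packets. Summing the amortized gains over all rounds gives
$$\mathbb E[\mathrm{ALG}]\ \le\ N\left(\frac BD+\frac b{R-1}+4k\tau\right)+2k\tau D+B.\tag{8}$$
Substitute (7) and (8) into $\mathrm{OPT}_b\le c\,\mathbb E[\mathrm{ALG}]+\beta$, divide by $N$, and let $N\to\infty$. ∎

### The lower bound in Theorem 2

Take
$$\tau=1,\qquad R=\lceil\ell\rceil+1,\qquad D=\left\lfloor\frac{\ln n}{\ln R}\right\rfloor+1.$$
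Then $k\le n$, $R-1\ge\ell$, and $s/D\le(\ln R)/\ell$. As $b\to\infty$ with $B=sb$, the bound of Proposition 7 tends to
$$\frac1{s/D+1/(R-1)}\ \ge\ \frac{\ell}{1+\ln R}\ \ge\ \frac{\ell}{1+\ln(\ell+2)}.$$
This completes the proof of Theorem 2. ∎

### Proof of Theorem 1(b)

Let $b=B$ and $L=\ln m$, with $m$ large. Take $R=\lceil L\rceil+1$ and $\tau=\lceil B/n\rceil$. Then at most $n$ packets arrive per slot, and $\tau\le2B/m$.

Let $D$ be the largest integer with $k=R^{D-1}\le m/L^2$. Then
$$k\le\frac B{L^2},\qquad 4k\tau\le\frac{8B}{L^2},\qquad D>\frac{L-2\ln L}{\ln R}\ge\frac L{\ln R}-2.$$

Put $\eta=1/L+8/L^2$ and $\varphi(y)=y/(1+\eta y)$. Proposition 7 gives
$$\rho_{\rm rand}\ge(1-L^{-2})\,\varphi(D).$$
On $y\ge0$, the function $\varphi$ is increasing with derivative at most 1. Hence
$$\varphi(D)\ \ge\ \varphi\!\left(\frac L{\ln R}\right)-2\ =\ \frac{L}{1+\ln R+8/L}-2.$$
Since $\ln R=\ln L+O(1/L)$, the right side is $L/(1+\ln L)-2-o(1)$. Multiplying by $1-L^{-2}$ changes it by $o(1)$. ∎

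## 4. Conclusion

Theorem 1 determines the order of growth and the leading constant of the optimal competitive ratio, for every relation between $n$ and $B$. It also shows that randomization does not improve the leading term. Our upper and lower bounds differ by a factor of $1+O(\ln\ln\ln m/\ln\ln m)$, and we have not determined the second-order term.
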